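\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pg}{\mathbf{P}}
\newcommand{\eg}{\mathbf{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\title[A short proof of metastability with infinite mean degree]
{\bf A short proof of metastability for the contact process on the configuration model with infinite mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Can and Schapira: on the configuration model with power law degrees of exponent $a\in(1,2]$, the density of the contact process stays close to an explicit constant up to exponential times. The proof rests on one count of matchings and one Lyapunov function. It treats all exponents together and needs no result on star graphs. It also applies to every degree distribution on the positive integers with infinite mean. The exponential limit law of the extinction time is recovered from the same estimates.
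\end{abstract}

\maketitle

\section{Introduction}
In this paper we give an elementary and self-contained proof of the main result of Can and Schapira \cite{CS}, which identifies the metastable density of the contact process on the configuration model with infinite mean degree.

\vspace{0.2cm}
Let $G$ be a finite graph with vertex set $V$, where loops and multiple edges are allowed, and let $\lambda>0$. The contact process on $G$ is a Markov chain $(\xi_t)_{t\ge0}$ on the subsets of $V$. The vertices of $\xi_t$ are called infected, and the others healthy. An infected vertex recovers at rate $1$, and a healthy vertex gets infected at rate $\lambda$ times the number of edges joining it to $\xi_t$. The chain ends up in the empty set, but it may first spend a very long time in an apparent equilibrium. We refer to \cite{L} for background.

For the configuration model with power law degrees, Chatterjee and Durrett \cite{CD} discovered that this happens for every $\lambda>0$ when the exponent $a$ exceeds $3$. For all $a>2$, survival during an exponential time was then proved in \cite{MMVY}, and the order of the density for small $\lambda$ was found in \cite{MVY}. Lighter tails are studied in \cite{BNNS,HD}. The range $a\in(1,2]$, where the graph has no locally finite limit, was settled in \cite{CS} for the two degree distributions
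\begin{equation}\label{pna}
p_{n,a}(j)=c_{n,a}\,j^{-a},\qquad 1\le j\le n,
\end{equation}
and
\begin{equation}\label{pa}
p_a(j)=c_{\infty,a}\,j^{-a},\qquad j\ge1.
\end{equation}
Here $n$ is the number of vertices, and the constants make the total mass equal to one. The following is Theorem 1.1 of \cite{CS}, with an explicit value of $c$.

\begin{theo}\label{main}
Let $a\in(1,2]$, and let $G_n$ be the configuration model on $n$ vertices with i.i.d.\ degrees of law \eqref{pna} or \eqref{pa}. Let $(\xi_t)$ be the contact process on $G_n$ with rate $\lambda>0$ and all vertices initially infected. Set $c=\min(\lambda,1)^2/100$. If $t_n\to\infty$ and $t_n\le\exp(cn)$, then
$$\frac{|\xi_{t_n}|}{n}\ \longrightarrow\ \rho_a(\lambda):=\sum_{j\ge1}\frac{j\lambda}{1+j\lambda}\,p_a(j)\qquad\text{in probability.}$$
\end{theo}

Let us comment on the proof. The argument of \cite{CS}, which to our knowledge is the only one available, finds in $G_n$ a tree of height two and of linear size made of large stars. This takes three constructions, according to the exponent and to the distribution. Known survival estimates for a single star are then combined in a block argument, and the density is obtained by duality.

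We do not look for any subgraph. Call hubs the vertices whose degree exceeds a large constant. Since $G_n$ has many more edges than vertices, we can afford a union bound over all the $2^n$ configurations of the process. It shows that, up to small errors, each of them has one of two properties:
\begin{itemize}
\item[(a)] there are at least as many edges from infected vertices to healthy hubs as there are infected vertices;
\item[(b)] no edge has two healthy endpoints.
\end{itemize}
In both cases an infection of small positive density tends to grow, provided that hubs are given a larger weight than the other vertices. This yields survival for an exponential time. Next, hubs are too few to be infected at a rate of order $n$ for long, so that (b) holds at a typical time. But under (b) a healthy vertex of degree $j$ is infected at rate $j\lambda$, which gives the value $\rho_a(\lambda)$.

The idea of deducing long survival from bounds on all the cuts of the graph is that of Ganesh, Massouli\'e and Towsley \cite{GMT}. Cator and Don \cite{CaD} implemented it on the configuration model by a union bound, for $\lambda$ above a threshold. These works follow the drift of $|\xi_t|$, which is negative on sets of vertices of degree one as soon as $\lambda<1$. The alternative between (a) and (b), together with the weights, is what removes this obstacle here. Our Lyapunov function is a weighted version of the exponential supermartingales that are familiar on stars, see \cite{CD,HD}.

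\vspace{0.2cm}
The same estimates give the second result of \cite{CS} with little extra work. We read the mean in that result as the mean given the graph, and make no claim about its average over the graph.

\begin{theo}\label{second}
In the setting of Theorem \ref{main}, let $\tau_n=\inf\{t:\xi_t=\varnothing\}$ and $m_n=\ee(\tau_n\mid G_n)$. Then
\begin{itemize}
\item[(i)] $\tau_n/m_n$ converges in law to an exponential variable of mean one;
\item[(ii)] there is a constant $C=C(a,\lambda)$ such that $\pp(m_n\le\exp(Cn))\to1$.
\end{itemize}
\end{theo}

The plan is the following. Section 2 contains the definitions and two simple observations. We prove the above alternative in Section 3, and draw its consequences for the contact process in Section 4. Theorem \ref{main} is proved in Section 5. Section 6, which is not needed for it, contains the proof of Theorem \ref{second}, and Section 7 deals with other degree sequences.

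\section{Preliminaries}
\subsection{Graphical construction.}
Fix a finite graph with vertex set $V$, and let $D_v$ be the degree of $v$, loops being counted twice. We use independent Poisson processes to put recovery marks at rate $1$ on each vertex, and arrows at rate $\lambda$ on each of the two orientations of each edge. Thus $v$ sends arrows at rate $\lambda D_v$ and receives arrows at the same rate. An infection path moves forward in time, may follow arrows, and meets no recovery mark. The contact process started from $A$ is the set $\xi^A_t$ of vertices $v$ such that an infection path leads from $A\times\{0\}$ to $(v,t)$. It is increasing in $A$. We set $\xi_t=\xi^V_t$, and we write $\pg$ and $\eg$ for probability and expectation on a fixed graph.

\subsection{The graph and its degrees.}\label{secdeg}
Let $V=\{1,\dots,n\}$ and let $(D_v)_{v\in V}$ be i.i.d.\ with law \eqref{pna} or \eqref{pa}. If their sum is odd, one of them is increased by $1$. Each vertex $v$ receives $D_v$ half-edges, and $G_n$ is given by a uniform perfect matching of these $L=\sum_vD_v$ half-edges.

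For $A,B\subset V$, put $D(A)=\sum_{v\in A}D_v$, and let $e(A,B)$ be the number of half-edges at $A$ whose partner is at $B$. We abbreviate $e(\{v\},B)$ to $e(v,B)$. The function $e$ is symmetric, it counts the edges between $A$ and $B$ when these sets are disjoint, and
\begin{equation}\label{split}
e(A,B)+e(A,B^c)=D(A)\ge|A|.
\end{equation}
We also set
$$r_v=\frac{\lambda D_v}{1+\lambda D_v}\qquad\text{and}\qquad\bar r_n=\frac1n\sum_{v\in V}r_v .$$

Up to an error of one, the number $n_j$ of vertices of degree $j$ is binomial, with a success probability that tends to $p_a(j)$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $n_j/n\to p_a(j)$ for all $j$. As $p_a$ is a probability measure with infinite mean, this implies that $\bar r_n\to\rho_a(\lambda)$ and that
\begin{equation}\label{hyp}
\frac Ln\to\infty,\qquad\qquad\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \frac{|\{v:D_v>K\}|}{n}=0 .
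\end{equation}
By dominated convergence, it is enough to prove the theorems conditionally on the degrees. So \emph{from now on the degrees are deterministic and have these properties}. The symbols $\pp$ and $\ee$ refer to the matching and the process together, and w.h.p.\ means with probability tending to one.

\subsection{A consequence of monotonicity.}
The generator of the contact process is
$$\kL f(A)=\sum_{v\in A}\big(f(A\setminus\{v\})-f(A)\big)+\lambda\sum_{v\notin A}e(v,A)\big(f(A\cup\{v\})-f(A)\big).$$
If $f$ is increasing, then $\eg f(\xi_{s+t})\le\eg f(\xi_t)$, by the Markov property at time $s$ and the inclusion $\xi_s\subset V$. Hence the derivative $\eg\,\kL f(\xi_t)$ of $\eg f(\xi_t)$ is nonpositive. For $f(A)=\one(v\in A)$ this reads
\begin{equation}\label{flux}
\lambda\,\eg\big[\one(v\notin\xi_t)\,e(v,\xi_t)\big]\le\pg(v\in\xi_t)\qquad\text{for all $v\in V$ and $t\ge0$.}
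\end{equation}

\section{Existence of a set of hubs}
We first show that when a cut has only $O(n)$ edges, its lighter side contains almost no edge. The computation is a simple instance of the switching method, see \cite{W}.

\begin{lem}\label{cut}
Fix $M>0$ and $\eta\in(0,1)$. Then w.h.p., for all $B\subset V$,
$$D(B)\le2L/3\quad\text{and}\quad e(B,B^c)\le Mn\qquad\Longrightarrow\qquad e(B,B)\le\eta n .$$
\end{lem}

\begin{proof}
Fix $B$ with $b:=D(B)\le2L/3$, and let $b'=L-b\ge L/3$. The possible values of $e(B,B^c)$ are the integers $0\le m\le\min(b,b')$ with the same parity as $b$. The number of matchings giving the value $m$ is
$$N_m=\binom bm\binom{b'}m\,m!\,(b-m-1)!!\,(b'-m-1)!!,$$
where $(-1)!!=1$. Therefore
\begin{equation}\label{ratio}
\frac{N_{m+2}}{N_m}=\frac{(b-m)(b'-m)}{(m+1)(m+2)} .
\end{equation}
Since $e(B,B)=b-e(B,B^c)$, we have to exclude the values $m\le Mn$ with $b-m>\eta n$. Take such a value, and let $k=\lfloor\eta n/4\rfloor$. For $n$ large we have $L/3-(M+1)n\ge L/4$. Then each of the $k$ ratios \eqref{ratio} leading from $N_m$ to $N_{m+2k}$ is at least
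$$R_n:=\frac{(\eta n/2)(L/4)}{(M+1)^2n^2},$$
and so
$$\pp(e(B,B^c)=m)\le N_m/N_{m+2k}\le R_n^{-k}.$$
Summing over $B$ and $m$, the implication fails with probability at most $2^n(Mn+1)R_n^{-k}$. This tends to zero, because $R_n\to\infty$ by \eqref{hyp}.
\end{proof}

Say that a graph on $V$ with degrees $(D_v)$ is {\bf $\eta$-good} if there is a set $H\subset V$ (the hubs), with $|H|\le\eta n$, such that every $A\subset V$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $e(A,H\setminus A)\ge|A|-\eta n$;
\item[(b)] $e(A^c,A^c)\le\eta n$ and $D(A^c)<L/2$.
\end{itemize}
The second inequality in (b) will be used only for Theorem \ref{second}.

\begin{prop}\label{good}
For every $\eta\in(0,1)$, the graph $G_n$ is w.h.p.\ $\eta$-good.
\end{prop}

\begin{proof}
By \eqref{hyp} we can fix $K$ such that, for $n$ large, the set $H=\{v:D_v>K\}$ satisfies $|H|\le\eta n$ and $D(H^c)\le Kn\le L/6$. Assume that the conclusion of Lemma \ref{cut} holds with $M=K+1$.

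Let $A$ be a set violating (a), and put $B=A\cup H^c$, so that $B^c=H\setminus A$. Both $e(B,B^c)$ and $e(A,A^c)$ are at most $e(A,H\setminus A)+D(H^c)\le Mn$. Moreover, by \eqref{split},
$$e(B,B)\ge e(A,B)\ge|A|-e(A,H\setminus A)>\eta n .$$
The lemma thus forces $D(B)>2L/3$, whence $D(A^c)\le D(B^c)+D(H^c)<L/2$. We can now apply the lemma to $A^c$, and we obtain (b).
\end{proof}

\section{Contact process on a good graph}
In this section the graph is fixed and $\eta$-good, and $\ell=\min(\lambda,1)$. We begin with survival at a positive density.

\begin{prop}\label{surv}
If $\eta\le\ell^2/200$, then for all $t\ge0$,
$$\pg(|\xi_t|\le\ell n/8)\le(1+nt)\exp(-\ell^2n/50).$$
\end{prop}

\begin{proof}
Let $z=1/(1+\ell/4)$, so that $1/2\le z\le1-\ell/5$. Put $z_v=1/2$ for $v\in H$ and $z_v=z$ for $v\notin H$, and define $f(A)=\prod_{v\in A}z_v$. Then
\begin{equation}\label{fsize}
2^{-\eta n}z^{|A|}\le f(A)\le z^{|A|},
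\end{equation}
and $\kL f(A)=f(A)\,(R(A)-I(A))$, where
$$R(A)=\sum_{v\in A}(z_v^{-1}-1)\qquad\text{and}\qquad I(A)=\lambda\sum_{v\notin A}(1-z_v)\,e(v,A).$$

Suppose first that $\ell n/8<|A|\le\ell n/4$. Then $\eta n\le\ell|A|/25$, and so
$$R(A)\le\ell|A|/4+\eta n\le\ell|A|/3 .$$
If $A$ satisfies (a), keeping only the hubs in $I(A)$ gives
$$I(A)\ge\frac\ell2\,(|A|-\eta n)\ge\ell|A|/3 .$$
If $A$ satisfies (b), then $e(A^c,A)\ge n-|A|-\eta n\ge n/2$ by \eqref{split}, and
$$I(A)\ge\ell\cdot\frac\ell5\cdot\frac n2\ge\ell|A|/3 .$$
In both cases $\kL f(A)\le0$. If instead $|A|>\ell n/4$, then $R(A)\le n$ and \eqref{fsize} give $\kL f(A)\le nz^{\ell n/4}$.

Thus $\kL f(\xi_s)\le nz^{\ell n/4}$ for all $s<\sigma:=\inf\{u:|\xi_u|\le\ell n/8\}$. By \eqref{fsize} and Dynkin's formula,
$$2^{-\eta n}z^{\ell n/8}\,\pg(\sigma\le t)\le\eg f(\xi_{t\wedge\sigma})=f(V)+\eg\int_0^{t\wedge\sigma}\kL f(\xi_s)\,ds\le(1+nt)z^{\ell n/4}.$$
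To conclude, note that $2^{\eta n}z^{\ell n/8}\le\exp(\eta n-\ell^2n/40)\le\exp(-\ell^2n/50)$.
\end{proof}

Next we use \eqref{flux} twice, first on the hubs and then on all the vertices.

\begin{prop}\label{dens}
For all $t\ge0$ and $\delta\ge2\eta$,
\begin{itemize}
\item[(i)] $\pg\big(|\xi_t|>\delta n\text{ and $\xi_t$ violates {\rm(b)}}\big)\le2\eta/(\lambda\delta)$;
\item[(ii)] $\eg|\xi_t|/n\ge\bar r_n-\eta-\pg\big(\xi_t\text{ violates {\rm(b)}}\big)$.
\end{itemize}
\end{prop}

\begin{proof}
Summing \eqref{flux} over $v\in H$ gives $\lambda\,\eg\,e(\xi_t,H\setminus\xi_t)\le\eta n$. On the event in (i), the set $\xi_t$ satisfies (a), so that $e(\xi_t,H\setminus\xi_t)\ge\delta n/2$. Hence (i) follows from Markov's inequality.

For (ii), let $u_v=\pg(v\in\xi_t)$ and $Y_v=\one(v\notin\xi_t)\,e(v,\xi_t^c)/D_v\in[0,1]$. Since $e(v,\xi_t)=D_v-e(v,\xi_t^c)$, inequality \eqref{flux} says that $\lambda D_v(1-u_v-\eg Y_v)\le u_v$. Therefore
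$$u_v\ge r_v(1-\eg Y_v)\ge r_v-\eg Y_v .$$
Now $\sum_vY_v$ is always at most $n$, and it is at most $e(\xi_t^c,\xi_t^c)\le\eta n$ when $\xi_t$ satisfies (b). Summing over $v$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}
Write $t=t_n$ and $X=|\xi_t|/n$. Fix $0<\eta\le\ell^2/200$, and consider first a fixed $\eta$-good graph.

\subsection{Upper bound.}
This step is the argument of \cite[Section 5.1]{CS}, read forward in time. Let $\zeta_0=V$, and let a vertex leave $\zeta$ at each of its recovery marks and enter $\zeta$ whenever it receives an arrow, whatever the state of the sender. Then $\xi_t\subset\zeta_t$. The coordinates of $\zeta$ are independent two-state chains, with
$$\pg(v\in\zeta_t)=r_v+(1-r_v)\exp(-(1+\lambda D_v)t)\le r_v+\exp(-t).$$
As $|\zeta_t|/n$ has variance at most $1/n$, we get
\begin{equation}\label{up}
\eg(X-\bar r_n)^+\le\exp(-t)+n^{-1/2}.
\end{equation}

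\subsection{Lower bound and conclusion.}
Proposition \ref{surv} and Proposition \ref{dens}, with $\delta=\ell/8$, give
\begin{equation}\label{low}
\bar r_n-\eg X\le\eta+16\eta/\ell^2+(1+nt)\exp(-\ell^2n/50).
\end{equation}
The right side of \eqref{up} tends to zero since $t_n\to\infty$, and so does the last term of \eqref{low} since $t_n\le\exp(\ell^2n/100)$. Now
$$|X-\bar r_n|=2(X-\bar r_n)^++(\bar r_n-X).$$
This variable is bounded by $1$, and $G_n$ is w.h.p.\ $\eta$-good by Proposition \ref{good}. Averaging over the graph, we obtain
$$\limsup_{n\to\infty}\ \ee|X-\bar r_n|\le17\eta/\ell^2 .$$
Since $\eta$ is arbitrarily small and $\bar r_n\to\rho_a(\lambda)$, the theorem is proved. \hfill$\square$

\section{Proof of Theorem \ref{second}}
We need one more property of the degrees: for some constant $C=C(a,\lambda)$ and all large $n$,
\begin{equation}\label{logs}
\sum_{v\in V}\log^2(2+2\lambda D_v)\le C^2n .
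\end{equation}
The law \eqref{pna} is stochastically smaller than \eqref{pa}. So in both cases we can construct the degrees with $D_v\le D'_v+1$, where $(D'_v)_{v\ge1}$ is one i.i.d.\ sequence of law \eqref{pa}. Then \eqref{logs} holds almost surely by the law of large numbers, and we may add it to the assumptions made in Section \ref{secdeg}.

The next bound comes from the event used in \cite[Section 6]{CS} for $A=V$. For its use on sets of small density, compare \cite{JLM}.

\begin{lem}\label{die}
Under \eqref{logs}, $\pg(\xi_1^A=\varnothing)\ge\exp(-C\sqrt{n|A|})$ for all $A\subset V$.
\end{lem}

\begin{proof}
We have $\xi_1^A=\varnothing$ if every $v\in A$ has a recovery mark before time $1$ and before sending any arrow. These events are independent, with probabilities
$$\frac{1-\exp(-1-\lambda D_v)}{1+\lambda D_v}\ge\frac1{2+2\lambda D_v}.$$
Finally $\sum_{v\in A}\log(2+2\lambda D_v)\le C\sqrt{n|A|}$, by the Cauchy--Schwarz inequality.
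\end{proof}

By this lemma and the Markov property, $\tau_n$ is dominated by a geometric variable of mean $\exp(Cn)$. This proves Part (ii) of the theorem.

\vspace{0.2cm}
For Part (i) we show that $\tau_n$ is asymptotically without memory, a scheme which goes back to \cite{CGOV}. By Proposition \ref{good}, there is a sequence $\eta_n\to0$ such that $G_n$ is w.h.p.\ $\eta_n$-good. So it suffices to treat an arbitrary deterministic sequence of $\eta_n$-good graphs. Define the nonincreasing functions
$$F(t)=\pg(\tau_n>t)\qquad\text{and}\qquad g(t)=\pg(D(\xi_t)>L/2).$$
Given $s,t\ge0$, let $\hat\xi$ be the set of vertices $v$ with an infection path from $(v,s)$ to $V\times\{s+t\}$. It is independent of $\xi_s$, and reversing time and arrows shows that it has the law of $\xi_t$. Moreover $\tau_n>s+t$ if and only if $\xi_s$ meets $\hat\xi$. Two sets must meet if each carries more than half of the half-edges, so
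\begin{equation}\label{mult}
g(s)g(t)\le F(s+t)\le F(s)F(t).
\end{equation}

We now compare $g$ with $F$. Choose $\delta>0$ with $C\sqrt\delta=c/4$. A set $A$ with $D(A)\le L/2$ violates (b). Hence Proposition \ref{dens} (i), and then Lemma \ref{die} with the Markov property, give for $n$ large and all $u\ge0$,
\begin{align*}
F(u)-g(u)&\le\pg(0<|\xi_u|\le\delta n)+2\eta_n/(\lambda\delta)\\
&\le\exp(cn/4)\,\pg(u<\tau_n\le u+1)+2\eta_n/(\lambda\delta).
\end{align*}
Average this over $u\in[t,t+T]$, where $T=\exp(cn/2)$. Since $\int_0^\infty\pg(u<\tau_n\le u+1)\,du\le1$, we get for all $t\ge0$,
\begin{equation}\label{Fg}
F(t+T)-g(t)\le\varepsilon_n:=\exp(-cn/4)+2\eta_n/(\lambda\delta).
\end{equation}
By Proposition \ref{surv} we have $m_n\ge\exp(cn)/2$ for $n$ large, so $h_n:=T/m_n\to0$. Set $F_n(s)=\pg(\tau_n/m_n>s)$. Then \eqref{mult} and \eqref{Fg} yield
\begin{equation}\label{memory}
F_n(s+h_n)F_n(t+h_n)-2\varepsilon_n\le F_n(s+t)\le F_n(s)F_n(t).
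\end{equation}

Markov's inequality gives $F_n(2)\le1/2$, and thus $F_n(2k)\le2^{-k}$ for all integers $k\ge1$. The variables $\tau_n/m_n$ are therefore uniformly integrable, and any subsequential limit in law $Z$ has mean one. By \eqref{memory},
$$\pp(Z>s+t)=\pp(Z>s)\,\pp(Z>t)$$
whenever $s$, $t$ and $s+t$ are not atoms of $Z$, and then for all $s,t\ge0$ by right continuity. So $Z$ is exponential with mean one. \hfill$\square$

\section{Extension to other degree sequences}
The power law was used only to check \eqref{hyp} and \eqref{logs}, and to find the limit of $\bar r_n$. We have therefore proved the following.

\begin{theo}
Let $G_n$ be the configuration model with deterministic degrees $D_v\ge1$ satisfying \eqref{hyp}. Let $\lambda$, $c$ and $(t_n)$ be as in Theorem \ref{main}. Then
$$\frac{|\xi_{t_n}|}{n}-\frac1n\sum_{v\in V}\frac{\lambda D_v}{1+\lambda D_v}\ \longrightarrow\ 0\qquad\text{in probability.}$$
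If \eqref{logs} also holds for some constant $C$, then so do the conclusions of Theorem \ref{second}.
\end{theo}

In particular, let the degrees be i.i.d., with a law that may depend on $n$ and converges to a law $p$ on $\{1,2,\dots\}$ with infinite mean. The argument of Section \ref{secdeg} shows that Theorem \ref{main} holds with $p$ in place of $p_a$, without any regularity assumption on the tail. This covers the power laws truncated at $n^\alpha$ for every $\alpha>0$, including the value $\alpha=1/(a-1)$, which is left aside for $a<2$ in \cite[Section 7]{CS}.

\end{document}
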